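\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{On the Smyth--Xavier conjecture for hypersurfaces of negative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Smyth and Xavier proposed that the second fundamental form of a complete Euclidean hypersurface of negative Ricci curvature cannot be bounded away from zero. In dimensions $n\ge4$ this is known for entire graphs. We prove it, in every dimension $n\ge 3$, for proper immersions which avoid arbitrarily large balls or have area growth $o(R^{n+1})$, and for non-proper immersions under similar conditions and a lower curvature bound. The proofs are elementary, and yield an inequality of Heintze--Karcher type whose order is optimal. The conjecture is not settled in full: our results leave open the hypersurfaces which come within a fixed distance of every point of space, and the non-proper ones whose curvature grows fast.
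\end{abstract}

\section{Description of the main results}

We study smooth immersions $x:M^n\to\R^{n+1}$ of a connected manifold, $n\ge3$, whose induced metric $g$ satisfies
\begin{equation}\label{ric}
\Ric_g<0 .
\end{equation}
Let $A$ be the shape operator and $|A|$ its length. The statement in question is the following.

\medskip
\noindent\textbf{Conjecture} (Smyth--Xavier \cite{SX}; see also \cite{F}).
\emph{If $g$ is complete and satisfies \eqref{ric}, then $\inf_M|A|=0$.}
\medskip

Two classical lines of work lead to this conjecture. The first begins with the theorem of Efimov \cite{E} that no complete surface in $\R^3$ has curvature bounded above by a negative constant. Reilly and Yau asked whether the same holds for the Ricci curvature of hypersurfaces; see \cite{Y} and the survey \cite{CFM}. Smyth and Xavier \cite{SX} proved this for $n=3$, and for $n\ge4$ when the sectional curvatures do not take all real values. Their conjecture above is a stronger assertion, modelled on Milnor's conjecture for surfaces. Their tool is the \emph{principal curvature theorem}: if a complete orientable hypersurface of $\R^{n+1}$ has principal curvatures of both signs, then zero is the infimum of the positive ones and the supremum of the negative ones. This makes one principal curvature small. The conjecture asks for all of them to be small at the same point.

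The second line consists of the curvature estimates for graphs which go back to Heinz and Chern. Fontenele \cite{F} obtained such estimates by touching a graph with spheres, and deduced the conjecture for entire graphs. This is the work closest to ours, and we use the same device of touching spheres. We combine it with the volume computation of Heintze and Karcher \cite{HK} and with the penalization argument of Omori \cite{O}, and we need neither a graphical representation nor embeddedness.

We first write \eqref{ric} in terms of the principal curvatures $\kappa_1,\dots,\kappa_n$. For a local unit normal $\nu$ we take $A=-d\nu$ and $H=\sum\kappa_i$. By the Gauss equation, \eqref{ric} reads
\begin{equation}\label{gauss}
\kappa_i(H-\kappa_i)<0,\qquad i=1,\dots,n .
\end{equation}
Thus no $\kappa_i$ vanishes, and both signs occur. We list the principal curvatures as
\[
a_1\ge\dots\ge a_p>0>-b_q\ge\dots\ge-b_1,\qquad p+q=n .
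\]
Reversing $\nu$ exchanges the $a$'s and the $b$'s. Since $M$ is connected, the number $\min(p,q)$ is constant; we call it the \emph{index} of $M$. Throughout,
\[
c_n=\sqrt{(n-2)(2n-3)} .
\]
The algebra that we need is collected in the following proposition.

\begin{proposition}\label{alg}
Condition \eqref{gauss} is equivalent to the invertibility of $A$ together with the two inequalities
\begin{equation}\label{two}
a_1+\dots+a_{p-1}<b_1+\dots+b_q,\qquad
b_1+\dots+b_{q-1}<a_1+\dots+a_p,
\end{equation}
where $p,q\ge1$. When it holds and $n\ge3$, we have the following.
\begin{enumerate}
\item If $q=1$, then $|A|\le\sqrt3\,b_1$.
\item If $p,q\ge2$, then $|A|\le c_n\min(a_1,b_1)$.
\item If $p,q\ge2$, then $-H\le(n-2)a_1$.
\end{enumerate}
\end{proposition}

So, when the index is at least two, a bound on $A$ from either side is a bound on all of $A$. Every such index occurs, as the following family shows.

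\begin{remark}\label{ex}
Let $p,q\ge2$ and $\frac{p-1}{q-1}\le\lambda<\frac p{q-1}$, and consider the quadric
\[
|u|^2-\lambda|v|^2=1,\qquad (u,v)\in\R^{p+1}\times\R^q .
\]
Put $W=(|u|^2+\lambda^2|v|^2)^{1/2}\ge1$. The principal curvatures are $1/W$ with multiplicity $p$, $-\lambda/W$ with multiplicity $q-1$, and $-\lambda/W^3$. The inequalities \eqref{two} become
\[
p-1<(q-1)\lambda+\lambda W^{-2},\qquad (q-1)\lambda<p,
\]
and both hold. Hence the quadric has negative Ricci curvature. On it $|A|$ is comparable to $1/|x|$, and the area in a large ball of radius $R$ is comparable to $R^n$.
\end{remark}

We write $B_R(y)$ for a Euclidean ball. We fix $o\in M$, and write $r$ for the intrinsic distance from $o$ and $D_s=\{r<s\}$. The \emph{covering radius} of the hypersurface is
\[
\rho(M)=\sup_{y\in\R^{n+1}}\dist(y,x(M))\in[0,\infty].
\]
It is infinite exactly when $x(M)$ avoids arbitrarily large balls. Our results on the conjecture are listed in the first theorem.

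\begin{theorem}\label{main}
Let $x:M^n\to\R^{n+1}$, $n\ge3$, be complete and satisfy \eqref{ric}. Then $\inf_M|A|=0$ in each of the following cases.
\begin{description}
\item[Case I.] The index is one. This always holds when $n=3$.
\item[Case II.] The immersion is proper, and one of the following holds:
\begin{enumerate}
\item $\rho(M)=\infty$;
\item $\displaystyle\liminf_{R\to\infty}R^{-n-1}\vol\big(x^{-1}(B_R(x(o)))\big)=0$.
\end{enumerate}
\item[Case III.] For some constant $\Lambda$, one of the following holds:
\begin{enumerate}
\item the sectional curvatures are at least $-\Lambda^2(1+r^2)$, and $\rho(M)=\infty$;
\item the sectional curvatures are at least $-\Lambda^2$, and
\[
\liminf_{s\to\infty}s^{-n-1}\vol(D_s)=0 .
\]
\end{enumerate}
\end{description}
\end{theorem}

Case I is the argument of Smyth and Xavier, and is included for completeness. An entire graph is bounded over each ball of $\R^n$, so it has $\rho(M)=\infty$; hence Case II contains the conclusion of \cite{F} for entire graphs. Case II also covers all proper immersions into a half space, and all smooth real algebraic hypersurfaces, whose area growth is $O(R^n)$. Cases II and III follow from the two quantitative theorems below. The first is local. In it $\omega_{n+1}$ is the volume of the unit ball of $\R^{n+1}$.

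\begin{theorem}\label{proper}
Let $x:M\to B_{2R}(y_0)$ be a proper immersion which satisfies \eqref{ric} and has index at least two. Assume that $y_0\in x(M)$.
\begin{enumerate}
\item For every $y\in B_R(y_0)$, and every $z\in M$ such that $x(z)$ is a point of $x(M)$ nearest to $y$,
\[
|A|(z)\,|x(z)-y|\le c_n .
\]
\item We have
\begin{equation}\label{hk}
\int_M\frac{d\vol}{|A|}\ \ge\ \frac{\omega_{n+1}}{2^{n+1}c_n}\,R^{n+1}.
\end{equation}
In particular,
\[
\inf_M|A|\le \frac{2^{n+1}c_n}{\omega_{n+1}}\,\frac{\vol(M)}{R^{n+1}} .
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{complete}
Let $M$ be complete, satisfy \eqref{ric}, and have index at least two. Suppose that $|A|\ge a>0$ on $M$.
\begin{enumerate}
\item If the sectional curvatures are at least $-\Lambda^2(1+r^2)$, then $\rho(M)\le c_n/a$.
\item If the sectional curvatures are at least $-\Lambda^2$, then there is $c=c(n,a,\Lambda)>0$ such that $\vol(D_s)\ge c\,s^{n+1}$ for all large $s$.
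\end{enumerate}
\end{theorem}

\begin{remark}
On the quadrics of Remark~\ref{ex}, the two sides of \eqref{hk} are comparable for large $R$, so the power of $R$ cannot be raised. The strict inequality in \eqref{ric} is needed in Theorem~\ref{main}: the cylinder $\mathbb S^1\times\R^{n-1}$ is flat and proper, avoids large balls, and has $|A|\equiv1$.
\end{remark}

\begin{remark}
We do not prove the conjecture in full. By the theorems above, a counterexample with $|A|\ge a$ has $n\ge4$ and index at least two. If it is proper, it passes within distance $c_n/a$ of every point of $\R^{n+1}$, and its area grows at least like $R^{n+1}$. If it is not proper, then either $\rho(M)\le c_n/a$, or its sectional curvatures have no lower bound of the form $-\Lambda^2(1+r^2)$. We have not been able to exclude these possibilities.
\end{remark}

\section{Proofs of the results}

We begin with the algebra.

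\begin{proof}[Proof of Proposition~\ref{alg}]
For a positive $\kappa_i$, \eqref{gauss} says that $H<\kappa_i$. For a negative $\kappa_i$, it says that $H>\kappa_i$. So \eqref{gauss} is equivalent to the invertibility of $A$, the occurrence of both signs, and
\begin{equation}\label{H}
-b_q<H<a_p .
\end{equation}
Since $H=\sum a_i-\sum b_j$, this is \eqref{two}.

Suppose that $p\ge2$, and put $\sigma=a_1+\dots+a_{p-1}$. Then $a_p\le\sigma$, and $\sigma<qb_1$ by \eqref{two}. Therefore
\begin{equation}\label{norm}
|A|^2\le\sigma^2+a_p^2+qb_1^2\le q(2q+1)\,b_1^2 .
\end{equation}
If $q=1$, then $p=n-1\ge2$, and \eqref{norm} is part 1. If $p,q\ge2$, then $q\le n-2$, and \eqref{norm} gives $|A|\le c_nb_1$. Reversing the normal gives $|A|\le c_na_1$. This proves part 2.

For part 3, the second inequality in \eqref{two} gives $(q-1)b_q<pa_1$. Hence, by \eqref{H},
\[
-H<b_q<\frac{p}{q-1}\,a_1\le(n-2)a_1 . \qedhere
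\]
\end{proof}

In the next two proofs we choose the normal separately at each point, so $M$ need not be orientable. With our sign convention, the Hessian of the position vector is $\nabla^2x=g(A\,\cdot,\cdot)\,\nu$.

\begin{proof}[Proof of Theorem~\ref{proper}]
Let $y\in B_R(y_0)$. The closed ball with center $y$ and radius $|y-y_0|$ lies in $B_{2R}(y_0)$ and meets $x(M)$. By properness, the function $\frac12|x-y|^2$ therefore attains its minimum on $M$. Let $z$ be a minimum point. Then $y=x(z)+t\nu$, where $\nu$ is a unit normal at $z$ and $t=|x(z)-y|$. The Hessian of the function at $z$ is nonnegative, that is,
\begin{equation}\label{focal}
I-tA\ge0 .
\end{equation}
Thus $ta_1\le1$, and part 2 of Proposition~\ref{alg} gives $t|A|\le c_n$. This proves part 1.

Let $N$ be the closed subset of the normal bundle which consists of the pairs $(z,t\nu)$, $t\ge0$, satisfying \eqref{focal}. Define $\Phi(z,w)=x(z)+w$. We have just shown that
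\[
B_R(y_0)\subset\Phi(N),
\]
and that the fiber of $N$ over $z$ lies in an interval of length $2c_n/|A|(z)$. The Jacobian of $\Phi$ at a point of $N$ is $\det(I-tA)$, and all its factors $1-t\kappa_i$ are nonnegative. By the arithmetic--geometric mean inequality and part 3 of Proposition~\ref{alg},
\[
\det(I-tA)\le\Big(1-\frac{tH}n\Big)^n\le\Big(1+\frac{n-2}n\,ta_1\Big)^n\le2^n .
\]
The area formula now gives
\[
\omega_{n+1}R^{n+1}\le 2^n\int_M\frac{2c_n}{|A|}\,d\vol ,
\]
which is \eqref{hk}. The last assertion follows on bounding $1/|A|$ by its supremum.
\end{proof}

Without properness there may be no nearest point, so we add a penalty to the distance.

\begin{proof}[Proof of Theorem~\ref{complete}]
Take $\Lambda>0$, and put
\[
\psi(s)=\tfrac12\log(1+s^2)\ \text{ in part 1},\qquad
\psi(s)=\sqrt{1+s^2}\ \text{ in part 2}.
\]
In both cases $0\le\psi'\le\min(1,s)$, $\psi''\le1$, and $\psi(s)\to\infty$ as $s\to\infty$.

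We claim that near each $z\in M$ there is a smooth function $\Psi\ge\psi(r)$, with equality at $z$, such that
\begin{equation}\label{bar}
|\nabla\Psi|\le1,\qquad\nabla^2\Psi\le(\Lambda+3)\,g\qquad\text{at }z .
\end{equation}
If $z=o$, take $\Psi=\psi(r)$. Otherwise put $s=r(z)$, let $m$ be the midpoint of a minimizing geodesic from $o$ to $z$, and take
\[
\Psi=\psi\big(\tfrac s2+d(m,\cdot)\big).
\]
The point $z$ is not in the cut locus of $m$, so $\Psi$ is smooth near $z$. The triangle inequality gives $\Psi\ge\psi(r)$. Along the geodesic the sectional curvatures are at least $-k^2$, where $k=\Lambda\sqrt{1+s^2}$ in part 1 and $k=\Lambda$ in part 2. By the Hessian comparison theorem,
\[
\nabla^2d(m,\cdot)\le k\coth(ks/2)\,g\le(k+2/s)\,g\qquad\text{at }z .
\]
In both cases $k\psi'(s)\le\Lambda$ and $2\psi'(s)/s\le2$. Together with $\psi''\le1$, this proves \eqref{bar}.

Now fix $y\in\R^{n+1}$ and $0<\eta<1$. Since $M$ is complete, the function
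\[
|x-y|+\eta\,\psi(r)
\]
attains its minimum at some point $z$. Put $t=|x(z)-y|$, and suppose that $t>0$. The smooth function $|x-y|+\eta\Psi$ has a local minimum at $z$. Let $e=(x(z)-y)/t$, let $e^\top$ be its tangential part, and choose $\nu$ so that $\tau=-\langle e,\nu\rangle\ge0$. The first derivative test gives $|e^\top|\le\eta$, so $\tau\ge\sqrt{1-\eta^2}$. The second derivative test gives
\[
\frac{g-e^\top\otimes e^\top}{t}-\tau\,g(A\,\cdot,\cdot)\ \ge\ -\eta(\Lambda+3)\,g .
\]
Hence $\tau a_1\le1/t+\eta(\Lambda+3)$. By part 2 of Proposition~\ref{alg}, $a_1\ge a/c_n$. We conclude that
\begin{equation}\label{key}
\frac1t\ \ge\ \frac a{c_n}\sqrt{1-\eta^2}-\eta(\Lambda+3).
\end{equation}
Since $\dist(y,x(M))\le t$, letting $\eta\to0$ in \eqref{key} proves part 1.

For part 2, fix
\[
\eta=\min\Big\{\frac12,\ \frac a{4c_n(\Lambda+3)}\Big\},\qquad\delta=\frac{2c_n}a .
\]
Then \eqref{key} gives $t\le\delta$, which also holds trivially if $t=0$. Comparing the values of the minimized function at $z$ and at $o$, we find
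\[
\eta\,r(z)\le\eta\,\psi(r(z))\le|x(o)-y|+\eta .
\]
Consequently, for $s>1$, every point of $B_{\eta(s-1)}(x(o))$ is within distance $\delta$ of $x(D_s)$.

Choose a maximal set of points $y_1,\dots,y_J$ in this ball with mutual distances at least $4\delta$. The balls $B_{4\delta}(y_j)$ cover it, so
\[
J\ge\Big(\frac{\eta(s-1)}{4\delta}\Big)^{n+1}.
\]
Choose $z_j\in D_s$ with $|x(z_j)-y_j|\le\delta$. The points $x(z_j)$ have mutual distances at least $2\delta$. Hence the intrinsic balls of radius $\delta$ about the $z_j$ are disjoint, and they lie in $D_{s+\delta}$.

It remains to bound the volume of these balls from below. One of the sectional curvatures equals $-a_1b_1$, so $\min(a_1,b_1)\le\Lambda$. By Proposition~\ref{alg}, $|A|\le c_n\Lambda$ on $M$. A complete hypersurface with this bound is, near each of its points, a graph of slope at most one over a disc in the tangent plane whose radius depends only on $n$ and $\Lambda$. Thus each intrinsic ball of radius $\delta$ has volume at least some $v=v(n,a,\Lambda)>0$. Therefore
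\[
\vol(D_{s+\delta})\ge v\,\Big(\frac{\eta(s-1)}{4\delta}\Big)^{n+1},
\]
and part 2 follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $|A|\ge a>0$ on $M$.

\medskip
\noindent\textbf{Case I.} \underline{The index is one.} Since $n\ge3$, there is at each point exactly one unit normal for which $q=1$, and these normals form a smooth field. By part 1 of Proposition~\ref{alg}, the only negative principal curvature is at most $-a/\sqrt3$ everywhere. Positive principal curvatures also occur. This contradicts the principal curvature theorem of \cite{SX}.

In the remaining cases we may therefore assume that the index is at least two.

\medskip
\noindent\textbf{Case II.} \underline{The immersion is proper.} Put $y_0=x(o)$. For $R>0$, apply Theorem~\ref{proper} to the component of $x^{-1}(B_{2R}(y_0))$ which contains $o$.
\begin{enumerate}
\item Given any $y$, take $R>|y-y_0|$. Part 1 of that theorem gives a point of $x(M)$ within distance $c_n/a$ of $y$. So $\rho(M)<\infty$.
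\item Inequality \eqref{hk} gives
\[
\vol\big(x^{-1}(B_{2R}(y_0))\big)\ge\frac{a\,\omega_{n+1}}{2^{n+1}c_n}\,R^{n+1}\qquad\text{for all }R>0 .
\]
\end{enumerate}
These conclusions contradict the respective hypotheses.

\medskip
\noindent\textbf{Case III.} \underline{The curvature has a lower bound.} The two hypotheses contradict parts 1 and 2 of Theorem~\ref{complete}, respectively.
\end{proof}

\end{document}
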